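\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\PSL}{{\rm PSL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\Aut}{{\rm Aut}}

\begin{document}

\title[Primitive Codes]{Primitive codes are asymptotically good}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How symmetric can an asymptotically good linear code be? Good codes with a transitive
automorphism group are known, whereas the existence of good doubly transitive codes, or of good
cyclic codes of prime length, is open. Codes of the last two kinds have a {\it primitive}
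automorphism group. We show that good primitive codes exist over every finite field and at every
rate below $1$. They can be constructed in polynomial time and have parity checks of bounded
weight; for good codes with such checks, double transitivity is impossible. We also construct
primitive codes over $\F_{64}$ which lie on the Tsfasman-Vladut-Zink bound and above the
Gilbert-Varshamov bound. These come from the supersingular points of Hurwitz curves in
characteristic $2$.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

All codes in this paper are linear. For an $[n,k,d]$-code $C$ over the finite field $\F_q$ we
write $R(C)=k/n$ and $\delta(C)=d/n$. A sequence of codes whose lengths tend to infinity is
{\it asymptotically good} if both ratios stay bounded away from $0$. Two benchmarks are used for
such sequences. The {\it Gilbert-Varshamov bound} is the curve
\begin{equation}\label{GV}
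R=1-\delta\log_q(q-1)+\delta\log_q\delta+(1-\delta)\log_q(1-\delta),
\end{equation}
and for square $q$ the {\it Tsfasman-Vladut-Zink bound} \cite{TVZ} is the line
\begin{equation}\label{TVZ}
R=1-\delta-\frac{1}{\sqrt q-1}.
\end{equation}

Let $\Aut(C)\subseteq S_n$ be the group of coordinate permutations which preserve $C$. It is an
old question how large this group can be in a good sequence of codes. Kasami \cite{K} showed that
affine-invariant codes are bad. It is not known whether there are good cyclic codes (see
\cite{BSS}, \cite{MW}), or good codes for which $\Aut(C)$ is doubly transitive.

Transitivity alone is no obstacle. Bazzi and Mitter \cite{BM} found good binary codes among the
one-sided ideals of dihedral group algebras, and Borello and Willems \cite{BW} obtained good group
codes over all finite fields. Stichtenoth \cite{St2} used a Galois tower of function fields to
construct transitive codes on the line \eqref{TVZ}. Kaufman and Wigderson \cite{KW} asked how much
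symmetry is compatible with parity checks of bounded weight, and Kaufman and Lubotzky \cite{KL}
constructed good transitive codes with such checks. In all these constructions the group acts
regularly on the coordinates, so the cosets of any subgroup form an invariant partition. We are
concerned with the next level of symmetry, at which there is no such partition.

\begin{definition}
A code $C$ of length $n$ is called {\it primitive} if $\Aut(C)$ is a primitive subgroup of $S_n$;
i.e., it is transitive and preserves no partition of $\{1,\ldots,n\}$ other than the two trivial
ones.
\end{definition}

This use of the word is unrelated to primitive BCH codes. Doubly transitive codes and cyclic codes
of prime length are primitive. A regular group is primitive only if it has prime order, and to our
knowledge no good sequence of primitive codes was known over any finite field. Our first result
provides such sequences over every finite field.

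\begin{theorem}\label{main1}
Let $q$ be a prime power and let $0<R<1$. Then there are constants $\delta>0$ and $w$, and a
sequence $(C_j)_{j\ge0}$ of codes over $\F_q$ of lengths $n_j\to\infty$, such that:
\begin{enumerate}
\item[a)] Every $C_j$ is primitive.
\item[b)] $R(C_j)\ge R$ and $\delta(C_j)\ge\delta$ for all $j$.
\item[c)] Every $C_j$ has a parity check matrix with at most $w$ non-zero entries in each row and
in each column.
\item[d)] This matrix can be computed deterministically in time polynomial in $n_j$.
\end{enumerate}
\end{theorem}

Sequences with property c) are called {\it LDPC codes}. Doubly transitive LDPC codes are known to
be asymptotically bad (\cite{KT}, \cite{KV}; see Proposition \ref{sharp}). So in the hierarchy of
transitive, primitive and doubly transitive groups, Theorem \ref{main1} reaches the highest level
at which good LDPC codes exist.

The constant $\delta$ in Theorem \ref{main1} is small. Our second result shows that primitive
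codes can nevertheless be better than random codes.

\begin{theorem}\label{main2}
Let $r\equiv13\bmod 280$ be a sufficiently large prime, and put $n=r(r^2-1)/24$. Then there is a
code $C$ over $\F_{64}$ such that:
\begin{enumerate}
\item[a)] $C$ and $C^\perp$ are primitive.
\item[b)] $C$ has parameters $[n,\,2n/7,\,\ge 4n/7]$.
\item[c)] $C^\perp$ has parameters $[n,\,5n/7,\,\ge n/7]$.
\end{enumerate}
\end{theorem}

Both sequences attain the bound \eqref{TVZ}, which for $q=64$ reads $R+\delta=6/7$. At
$\delta=4/7$ the bound \eqref{GV} gives $R=0.2665\ldots$, while $R(C)=0.2857\ldots$\,.

Both theorems use the same permutation groups. For a prime $r>5$ we put
$$
G=\PSL_2(\F_r),\qquad |G|=r(r^2-1)/2.
$$
By Dickson's list of the subgroups of $G$ (see \cite[II.8.27]{H}) we have:
\begin{enumerate}
\item[(D1)] Every proper subgroup of $G$ is metabelian or has order at most $60$.
\item[(D2)] If $r\equiv13\bmod 40$, then $G$ has subgroups $H\cong A_4$, and all of them are
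maximal. Hence $G$ acts primitively on $G/H$. The Sylow $2$-subgroups of $G$ have order $4$.
\end{enumerate}
The point is that $H$ is maximal and yet has bounded order. Thus a $G$-invariant code on $G$ whose
rate is close enough to $1$ contains many words which are constant on the cosets of $H$.

To produce such a code we need the following result. Let $L^2(G)$ be the space of real functions
on $G$ with the inner product $\langle f,f'\rangle=|G|^{-1}\sum_g f(g)f'(g)$. Let $L^2_0(G)$ be
the subspace of functions of mean $0$, and let $\|\cdot\|_0$ be the operator norm on it. For a
subgroup $K$ of $G$ we have the orthogonal projection
$$
(P_Kf)(g)=\frac1{|K|}\sum_{k\in K}f(gk).
$$

\begin{theorem}\label{tool}
There is an absolute constant $c>0$ with the following property. Let $\Delta\ge17$ be odd, let
$r\equiv1\bmod\Delta$ be a prime which is sufficiently large in terms of $\Delta$, and let
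$K\subseteq G$ be the cyclic group of diagonal matrices of order $\Delta$. Then one can find, in
time polynomial in $r$, an element $x\in G$ with
$$
\|P_KP_{xKx^{-1}}\|_0\le\Delta^{-c}.
$$
\end{theorem}

We prove Theorem \ref{tool} in Section 2 and deduce Theorem \ref{main1} from it in Section 3.
Section 4, which does not depend on these two sections, contains the proof of
Theorem \ref{main2}.

\section{An Expanding Pair of Cyclic Subgroups}

We follow the method of Bourgain and Gamburd \cite{BG}. A uniform spectral gap is not sufficient
for us: we need a bound which decays like a power of $\Delta$. We therefore keep all exponents
independent of $\Delta$. The result from \cite{BG} that we use is this.

\begin{proposition}\label{BG}
For every $\gamma\in(0,1/4)$ there is $\beta>0$ such that the following holds for all sufficiently
large primes $r$. If $\mu$ is a symmetric probability measure on $G$ with $\mu(gU)<r^{-\gamma}$
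for all $g\in G$ and all proper subgroups $U$, then convolution with $\mu$ has norm at most
$r^{-\beta}$ on $L_0^2(G)$.
\end{proposition}

\begin{proof}
Lift $\mu$ evenly to $\SL_2(\F_r)$. The hypothesis holds for the lift and for all its convolution
powers. For such a measure $\eta$, the flattening lemma \cite[Prop.~2]{BG} gives
$\|\eta*\eta\|_2<r^{-\epsilon}\|\eta\|_2$ as long as $\|\eta\|_2>r^{-3/2+\gamma}$. Here
$\|\eta\|_2^2=\sum_g\eta(g)^2$, and $\epsilon>0$ depends only on $\gamma$. Hence
$\|\mu^{*M}\|_2\le r^{-3/2+\gamma}$ for some $M=M(\gamma)$. Every eigenvalue $\lambda$ on
functions of mean $0$ has multiplicity at least $(r-1)/2$, the least degree of a non-trivial
representation. Taking traces gives $\lambda^{2M}(r-1)/2\le r^{2\gamma}$, and the claim follows.
\end{proof}

Let $\Delta$, $r$ and $K$ be as in Theorem \ref{tool}, and consider the free product
$\Lambda=K*K$. The {\it length} of an element of $\Lambda$ is the number of factors in its reduced
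form. For $t\in\F_r$ we put
$$
x_t=1+tN,\qquad\mbox{where}\quad N=\begin{pmatrix}1&-1\\1&-1\end{pmatrix}.
$$
Since $N^2=0$, we have $\det x_t=1$ and $x_t^{-1}=1-tN$. Let $\pi_t:\Lambda\to G$ be the
homomorphism given by $k\mapsto k$ on the first factor and by $k\mapsto x_tkx_t^{-1}$ on the
second factor. We set
$$
L=\Big\lfloor\frac{\log r}{2\log\Delta}\Big\rfloor .
$$
The next lemma is a variant of the girth estimate for random Cayley graphs in \cite{GHSSV}.

\begin{lemma}\label{girth}
There is $t\in\F_r$ such that $\ker\pi_t$ contains no non-trivial element of length at most $L$.
Such a $t$ can be found in time polynomial in $r$.
\end{lemma}

\begin{proof}
The map $\pi_t$ is injective on both factors. After conjugation it therefore suffices to consider
reduced words of even length $2i$, with $2\le 2i\le L$, which begin in the first factor. The image
of such a word is represented by a matrix
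\begin{equation}\label{word}
k_1x_tk_2x_t^{-1}\cdots k_{2i-1}x_tk_{2i}x_t^{-1},
\end{equation}
where $k_s={\rm diag}(a_s,a_s^{-1})$ and $a_s\ne\pm1$. One has $Nk_sN=(a_s-a_s^{-1})N$. So the
coefficient of $t^{2i}$ in \eqref{word} is
$$
(-1)^i\prod_{s=2}^{2i}(a_s-a_s^{-1})\cdot k_1N .
$$
Its upper right entry is not zero. Hence the upper right entry of \eqref{word} is a polynomial of
degree $2i$ in $t$, and the word lies in $\ker\pi_t$ for at most $L$ values of $t$. There are at
most $\Delta^L\le\sqrt r$ words to consider, and $L\sqrt r<r$. So a suitable $t$ exists, and we
find it by testing all these words for all $t$.
\end{proof}

We fix such a $t$ and write $\pi=\pi_t$ and $x=x_t$.

\begin{lemma}\label{escape}
Let $J\ge1$ be an integer with $40J\le L$. Let $U$ be a proper subgroup of $G$ and let $g\in G$.
Then at most $60(\Delta+2J+1)$ elements of $\Lambda$ of length at most $J$ are mapped into $gU$.
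\end{lemma}

\begin{proof}
By (D1), the group $U$ has a metabelian subgroup $U_0$ (possibly trivial) of index at most $60$.
Let $W$ be the set of elements of $\pi^{-1}(U_0)$ of length at most $2J$. If $y,y'$ have length at
most $J$ and are mapped into the same left coset of $U_0$, then $y^{-1}y'\in W$. So it is enough
to show that $|W|\le\Delta+2J+1$.

The group $\Lambda$ acts on its Bass-Serre tree with trivial edge stabilizers. An element $y\ne1$
either fixes exactly one vertex or translates along a unique line. We denote this vertex or line
by $A(y)$, and its stabilizer in $\Lambda$ by $Z(y)$. In the first case $Z(y)$ is cyclic of order
$\Delta$. In the second case $Z(y)$ acts faithfully on the line. It contains no reflection, because
$\Delta$ is odd and so $\Lambda$ has no element of order $2$. Hence $Z(y)$ is infinite cyclic. In
both cases $A(y')=A(y)$ for all $y'\in Z(y)\setminus\{1\}$, and $Z(y)$ contains every element which
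commutes with $y$.

Now let $a,b\in W$ and $y=[a,b]$. The commutators $[y,aya^{-1}]$ and $[y,byb^{-1}]$ have length at
most $40J$, and they lie in $\ker\pi$ since $U_0$ is metabelian. By Lemma \ref{girth} they are
trivial. Suppose that $y\ne1$. Then $aA(y)=A(aya^{-1})=A(y)$, and likewise for $b$. So $a$ and $b$
lie in the cyclic group $Z(y)$, which contradicts $y\neq1$.

Thus the elements of $W$ commute. If $W$ contains an element $a\ne1$, then $W\subseteq Z(a)$. If
$Z(a)$ is finite, we get $|W|\le\Delta$. Otherwise the $s$-th power of a generator of $Z(a)$ has
length at least $2|s|$, and $|W|\le2J+1$.
\end{proof}

We can now prove Theorem \ref{tool}. Let $u_1,u_2$ be the uniform probability measures on the two
factors of $\Lambda$, and let $\nu=u_1*u_2*u_1$. The cosets of the two factors are the vertices of
the Bass-Serre tree. This tree is $\Delta$-regular, so its adjacency operator has norm
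$2\sqrt{\Delta-1}$. Consequently convolution with $u_1*u_2$ has norm $2\sqrt{\Delta-1}/\Delta$ on
$\ell^2(\Lambda)$, and convolution with $\nu$ has norm at most $4/\Delta\le\Delta^{-1/2}$. In
particular
\begin{equation}\label{kesten}
\nu^{*j}(y)\le\Delta^{-j/2}\qquad\mbox{for all } y\in\Lambda \mbox{ and } j\ge1.
\end{equation}

We choose $j=\lfloor L/100\rfloor$ and $J=2j+1$. For large $r$ we have $j\geq 1$, $40J\le L$ and
\begin{equation}\label{jsize}
\frac{\log r}{200\log\Delta}-2\le j\le\frac{\log r}{200\log\Delta}.
\end{equation}
The measure $\nu^{*j}$ is symmetric and is supported on elements of length at most $J$. Let $\mu$
be its image under $\pi$. By Lemma \ref{escape}, \eqref{kesten} and \eqref{jsize}, every coset
$gU$ of a proper subgroup satisfies
$$
\mu(gU)\le60(\Delta+2J+1)\cdot\Delta\cdot r^{-1/400}<r^{-1/500},
$$
provided that $r$ is large in terms of $\Delta$.

Let $\beta$ be the constant of Proposition \ref{BG} for $\gamma=1/500$. Put $P_1=P_K$,
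$P_2=P_{xKx^{-1}}$ and $\lambda=\|P_1P_2\|_0$. Convolution with $\mu$ on the right is the operator
$(P_1P_2P_1)^j$, which has norm $\lambda^{2j}$ on $L^2_0(G)$. Therefore
$\lambda^{2j}\le r^{-\beta}$, and \eqref{jsize} yields
$$
\lambda\le r^{-\beta/(2j)}\le\Delta^{-100\beta}.
$$
This proves Theorem \ref{tool}, with $c=100\beta$. \qed

\section{Asymptotically Good Primitive LDPC Codes}

In this section we prove Theorem \ref{main1}. We use the graph codes of Tanner \cite{T} and
Sipser-Spielman \cite{SS}. As in \cite{KL}, the local code is a BCH code; it is cyclic and
therefore compatible with the group action. We fix $q$ and $R$, and put
$$
\epsilon=(1-R)/24 .
$$

\begin{lemma}\label{BCH}
Let $m\ge7$ be a prime and let $\Delta=(q^m-1)/(q-1)$. Then $\Delta$ is prime to $10q$, and there
is a cyclic code $I\subseteq\F_q^\Delta$ of codimension at most $\epsilon\Delta$ with
$\delta(I)\ge\epsilon/m$.
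\end{lemma}

\begin{proof}
The number $\Delta=1+q+\ldots+q^{m-1}$ is odd and prime to $q$. If $5$ divided $\Delta$, the order
of $q$ modulo $5$ would divide both $4$ and $m$. Then $q\equiv1$ and $\Delta\equiv m\not\equiv0$
modulo $5$, a contradiction.

Let $\zeta\in\F_{q^m}$ be a root of unity of order $\Delta$, let $s=\lfloor\epsilon\Delta/m\rfloor$,
and let $I$ be the BCH code with zeroes $\zeta,\ldots,\zeta^s$. Its codimension is at most $ms$,
and its minimum distance is at least $s+1$.
\end{proof}

Since $\Delta$ grows exponentially with $m$, we can fix $m$ so large that
\begin{equation}\label{choice}
\Delta^{-c}\le\frac{\epsilon^2}{2m^2},
\end{equation}
where $c$ is the constant of Theorem \ref{tool}. By Dirichlet's theorem there are infinitely many
primes $r$ with
$$
r\equiv13\bmod40\qquad\mbox{and}\qquad r\equiv1\bmod\Delta .
$$
Let $r$ be a large prime of this kind. We take $K$ and $x$ as in Theorem \ref{tool}, and a subgroup
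$H\cong A_4$ of $G$. We index the coordinates of $I$ by the cyclic group $K$, and choose a word
$(h_k)_{k\in K}$ whose cyclic shifts span $I^\perp$.

\begin{definition}
The code $C_r$ of length $n=|G|/12$ consists of all functions $v:G/H\to\F_q$ which satisfy, for
all $g\in G$,
\begin{equation}\label{checks}
\sum_{k\in K}h_k\,v(gkH)=0\qquad\mbox{and}\qquad\sum_{k\in K}h_k\,v(gxkx^{-1}H)=0 .
\end{equation}
\end{definition}

Equivalently, for every $g\in G$ the two words $(v(gkH))_{k\in K}$ and
$(v(gxkx^{-1}H))_{k\in K}$ belong to $I$. We verify the four items of Theorem \ref{main1} for
these codes.

The system \eqref{checks} is invariant under the action of $G$ on $G/H$. This action is primitive
by (D2), and a group which contains a primitive group is primitive. This gives item a).

The system consists of $2|G|=24n$ equations, each of weight at most $\Delta$. By transitivity all
coordinates occur in the same number of equations, and this number is at most $24\Delta$. So item
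c) holds with $w=24\Delta$. Item d) follows from Theorem \ref{tool}, since $K$ and $H$ can be found
by a search through the elements, resp.\ the pairs of elements, of $G$.

It remains to prove item b). Put $K_1=K$ and $K_2=xKx^{-1}$. As $g$ runs through a left coset of
$K_1$, the first equations in \eqref{checks} span a space of dimension at most
$\dim I^\perp\le\epsilon\Delta$. The same holds for the second equations and the left cosets of
$K_2$. Hence
$$
\dim C_r\ge n-2\cdot\frac{|G|}{\Delta}\cdot\epsilon\Delta=(1-24\epsilon)n=Rn .
$$

Let $v\in C_r$ be a non-zero word of weight $\tau n$, and let $f\in L^2(G)$ be the indicator
function of the set $T=\{g\in G\mid v(gH)\ne0\}$. Then $f$ has mean $\tau$, and
$\langle f,f\rangle=\tau$. For $g\in T$, both words of $I$ which are attached to $g$ are non-zero.
Lemma \ref{BCH} therefore gives
$$
(P_{K_1}f)(g)\ge\epsilon/m\quad\mbox{and}\quad(P_{K_2}f)(g)\ge\epsilon/m\qquad\mbox{for all } g\in T.
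$$
The functions $P_{K_i}f$ are non-negative everywhere. Writing $f=\tau+f_0$ with $f_0\in L^2_0(G)$
and applying Theorem \ref{tool}, we obtain
$$
\frac{\epsilon^2}{m^2}\,\tau\le\langle P_{K_1}f,P_{K_2}f\rangle
=\tau^2+\langle f_0,P_{K_1}P_{K_2}f_0\rangle\le\tau^2+\Delta^{-c}\tau .
$$
By \eqref{choice} it follows that $\tau\ge\delta$, where $\delta=\epsilon^2/(2m^2)$ does not
depend on $r$. Theorem \ref{main1} is proved. \qed

\begin{remark}
The same proof with $H=\{1\}$ gives good LDPC codes of any rate below $1$ which are left ideals in
the group algebras of the simple groups $\PSL_2(\F_r)$.
\end{remark}

One cannot replace ``primitive'' by ``doubly transitive'' in Theorem \ref{main1}. This follows
from the bound of Katz and Trevisan \cite{KT} for locally decodable codes, cf.\ \cite{KV}. We
include the short argument.

\begin{proposition}\label{sharp}
Let $(C_j)_{j\ge0}$ be doubly transitive codes of lengths $n_j\to\infty$. Suppose that every
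$C_j^\perp$ contains a non-zero word of weight at most $w$, where $w$ is fixed. Then
$R(C_j)\to0$.
\end{proposition}

\begin{proof}
Let $C$ be one of these codes, of length $n$, and let $C^\perp$ contain a word of weight
$u+1\le w$. If $u=0$ then $C=0$, so assume that $u\ge1$. Fix a coordinate $i$, and choose a random
automorphism which sends a fixed element of the support of the word to $i$. It sends the rest of
the support to a $u$-set of coordinates which determines the $i$-th coordinate of every codeword.
By double transitivity, this set contains a given coordinate $i'\ne i$ with probability $u/(n-1)$.

Take a maximal family of disjoint sets of this kind, say with $s$ members. The random set always
meets their union, so $s\ge(n-1)/u^2$. Now select each coordinate independently with probability
$\theta\in(0,1)$. The probability that the selected coordinates do not determine the $i$-th one is
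at most $(1-\theta^u)^s$. A codeword is determined by the selected coordinates together with the
undetermined ones, so
$$
R(C)\le\theta+(1-\theta^w)^{(n-1)/w^2}.
$$
Let $n\to\infty$ and then $\theta\to0$.
\end{proof}

\section{Primitive Codes on the Tsfasman-Vladut-Zink Bound}

We turn to Theorem \ref{main2}. As in \cite{St2}, we consider a Galois covering of curves with
many rational points, and let the Galois group act on a geometric Goppa code whose coordinates are
the points of one fibre. In \cite{St2} this fibre is unramified, so the action is regular. We shall
use a wildly ramified fibre, whose inertia group is $A_4$.

We first recall the Hurwitz curves constructed by Shimura; see \cite{Sh} and \cite[Sec.~4]{E}. The
cubic field $F=\Q(\cos(2\pi/7))$ has narrow class number $1$. Let $B$ be the quaternion algebra
over $F$ which is ramified at two real places and nowhere else. The elements of norm $1$ in a
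maximal order of $B$ act on the upper half plane as the triangle group of type $(2,3,7)$.

Let $r\equiv13\bmod280$ be a sufficiently large prime. As $r\equiv-1\bmod7$, there is a prime
$\mathfrak r$ of $F$ with residue field $\F_r$. Let $M$ be the Shimura curve over $F$ attached to
$B$ with full level $\mathfrak r$. The group $\GL_2(\F_r)$ acts on $M$ over $F$ and permutes the
geometric components transitively. One of these components is the quotient $X$ of the upper half
plane by the principal congruence subgroup of level $\mathfrak r$. The subgroup $\SL_2(\F_r)$ acts
on $X$ through $G=\PSL_2(\F_r)$. The quotient $X/G$ has genus $0$, and $X\to X/G$ is a Galois
covering with group $G$ and three branch points, of orders $2$, $3$ and $7$. From now on $g$
denotes the genus of $X$. The Hurwitz genus formula gives
\begin{equation}\label{hurwitz}
|G|=84(g-1).
\end{equation}

Let $\mathfrak p\nmid r$ be a prime of $F$ of norm $\ell$. We need the following known facts about
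the reduction of $M$ at $\mathfrak p$; see \cite{Mo}, \cite{C} for (S1), and \cite{I1}, \cite{I2},
\cite{C} for (S2) and (S3).
\begin{enumerate}
\item[(S1)] The curve $M$ has a smooth proper model at $\mathfrak p$, and the action of
$\GL_2(\F_r)$ extends to it. We denote the geometric special fibre by $\bar M$.
\item[(S2)] The set of supersingular points of $\bar M$ is stable under $\GL_2(\F_r)$. Every
component of $\bar M$ contains exactly $(\ell-1)(g-1)$ supersingular points.
\item[(S3)] The Frobenius automorphism ${\rm Fr}$ of $\bar\F_\ell/\F_{\ell^2}$ permutes the
supersingular points in the same way as some scalar matrix $z\in\GL_2(\F_r)$.
\end{enumerate}

\begin{proposition}\label{curve}
There is a smooth, projective, geometrically irreducible curve $Y$ of genus $g$ over $\F_{64}$ with
the following properties:
\begin{enumerate}
\item[i)] The group $G$ acts faithfully on $Y$, by automorphisms defined over $\F_{64}$.
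\item[ii)] There is a $G$-orbit $S\subseteq Y(\F_{64})$ of size $7(g-1)$, and the stabilizers of
its points are isomorphic to $A_4$.
\end{enumerate}
\end{proposition}

\begin{proof}
i) The prime $2$ is inert in $F$. We apply (S1)--(S3) with $\mathfrak p=(2)$ and $\ell=8$. Let
$\bar Y$ be the component of $\bar M$ which is the reduction of $X$, and let $S$ be the set of its
supersingular points. The group $G$ acts faithfully on $\bar Y$, since reduction is injective on
the automorphisms of a curve of genus at least $2$ with good reduction.

The semilinear automorphism $\phi=z^{-1}{\rm Fr}$ of $\bar M$ commutes with $\GL_2(\F_r)$. It fixes
all supersingular points and hence preserves $\bar Y$. If $e$ is the order of $z$, then
$\phi^e={\rm Fr}^e$. By Galois descent, $\phi$ therefore defines a model $Y$ of $\bar Y$ over
$\F_{64}$. On this model the elements of $G$ and the points of $S$ are rational.

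ii) By (S2) and \eqref{hurwitz}, the set $S$ is $G$-stable and
\begin{equation}\label{mass}
|S|=7(g-1)=|G|/12 .
\end{equation}
Let $P\in S$, and let $G_P$ be its stabilizer. We claim that $|G_P|\le12$.

Let $\sigma\ne1$ be an element of $G_P$. Consider the fixed scheme of $\sigma$ in the smooth model
of $X$ over a complete discrete valuation ring. This scheme is the preimage of the diagonal under
the map $(1,\sigma)$, so it is locally defined by one equation. It contains $P$ but does not
contain the special fibre. Hence it has a component which meets the generic fibre. So $\sigma$ has
a fixed point on $X$, and the order of $\sigma$ is $2$, $3$ or $7$.

Being an inertia group in characteristic $2$, the group $G_P$ has a normal Sylow $2$-subgroup $V$
with cyclic quotient. By what we have just seen, $G_P/V$ has order $1$, $3$ or $7$. By (D2) we
have $|V|\le4$. An element of order $7$ in $G_P$ would centralize $V$, and this forces $V=\{1\}$,
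because $G_P$ has no element of order $14$. The claim follows.

The orbit of $P$ thus has at least $|G|/12$ elements. By \eqref{mass} it is all of $S$, and
$|G_P|=12$. The only group of order $12$ without an element of order $6$ is $A_4$.
\end{proof}

We now prove Theorem \ref{main2}. Let $Y$ and $S$ be as in Proposition \ref{curve}, so that
$$
n=|G|/12=|S|=7(g-1).
$$
By (D2), the group $G$ acts primitively on $S$. We need a line bundle on $Y$ for which $G$ acts on
the associated code by pure permutations, without scalar factors. The cube $\omega^3$ of the
canonical bundle has this property, as we show next.

Fix a point $P_0\in S$. Its stabilizer acts on the cotangent line at $P_0$ through a character,
and every linear character of $A_4$ has order dividing $3$. Hence the stabilizer acts trivially on
the fibre of $\omega^3$ at $P_0$. Choose a basis vector $e_{P_0}$ of this one-dimensional
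$\F_{64}$-space. Then $e_{\sigma P_0}=\sigma e_{P_0}$, for $\sigma\in G$, is a well-defined basis
vector of the fibre at $\sigma P_0$. For a section $\eta\in H^0(Y,\omega^3)$ we write
$\eta(P)=c_P(\eta)\,e_P$, and we put
$$
C'=\{(c_P(\eta))_{P\in S}\mid\eta\in H^0(Y,\omega^3)\},\qquad C=(C')^\perp .
$$
Since $c_{\sigma P}(\sigma\eta)=c_P(\eta)$, the code $C'$ is invariant under the permutation action
of $G$ on $S$. The same is then true of its dual. This proves item a).

Up to a scaling of the coordinates, $C'$ is the geometric Goppa code of a divisor of degree
$6(g-1)$. This degree lies strictly between $2g-2$ and $n$. The standard formulas for such codes
and their duals (see \cite[II.2]{St1}) give
$$
\dim C'=6(g-1)+1-g=5(g-1),\qquad d(C')\ge n-6(g-1)=g-1
$$
and
$$
\dim C=2(g-1),\qquad d(C)\ge6(g-1)-(2g-2)=4(g-1).
$$
As $g-1=n/7$, these are items c) and b). The proof of Theorem \ref{main2} is complete. \qed

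\section{Conclusion}

The action of $\PSL_2(\F_r)$ on the cosets of $A_4$ yields two kinds of primitive codes:
\begin{enumerate}
\item[-] asymptotically good LDPC codes, over every finite field and at every rate below $1$
(Theorem \ref{main1});
\item[-] codes over $\F_{64}$ which attain the Tsfasman-Vladut-Zink bound at the rates $2/7$ and
$5/7$, and exceed the Gilbert-Varshamov bound at the rate $2/7$ (Theorem \ref{main2}).
\end{enumerate}
We do not know whether primitive codes attain the Gilbert-Varshamov bound over every field, or the
Tsfasman-Vladut-Zink bound for every square $q$. Both constructions depend on a point stabilizer
of bounded order in a non-abelian group. They do not decide whether good cyclic codes or good
doubly transitive codes exist.

\end{document}
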